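\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathsf m}
\newcommand{\dd}{\mathsf d}
\newcommand{\ps}{{p^\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\GN}{\mathbf{(GN)}}
\newcommand{\FK}{\mathbf{(FK)}}

\begin{document}

\title[Optimal volume non-collapsing]{Gagliardo--Nirenberg inequalities without curvature bounds: optimal volume non-collapsing and Ledoux's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

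\begin{abstract}
Let $1<p<n$, and let $(M,\dd,\m)$ be a metric measure space supporting a Gagliardo--Nirenberg, Sobolev or $L^p$-logarithmic Sobolev inequality with constant $\cC$, the best constant on $\R^n$ being $\cK$. With no curvature or density assumption, we prove that every ball satisfies $\m(B_x(\rho))\ge\kappa(\cK/\cC)^n\omega_n\rho^n$, where $\kappa\in(0,1)$ is the value of a one-dimensional variational problem. The factor $\kappa$ is optimal, even as $\rho\to\infty$, and even for complete Riemannian $n$-manifolds with $\cC=\cK$. This disproves a conjecture of Ledoux for all $n\ge2$ and $1<p<n$. On the positive side, the conjectured bound holds up to a factor $1-\eps$ at some radius in every interval $[R,L_\eps R]$, and it holds exactly under the Faber--Krahn-type inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Sobolev-type inequality prevents balls from having small volume. Under non-negative Ricci curvature, the sharp form of this principle is known. In this paper we drop the curvature hypothesis, and we
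\begin{itemize}
\item[(a)] find the \emph{optimal lower bound for the volume of balls} in a metric measure space supporting a Gagliardo--Nirenberg inequality or one of its limit cases;
\item[(b)] show that the bound \emph{remains optimal on smooth manifolds} having the Euclidean best constant, which settles a conjecture of Ledoux in the negative.
\end{itemize}
Earlier work is reviewed in \S\ref{s:known}, and the results are stated in \S\ref{s:main}.

\subsection{Recalling the inequalities and the known volume estimates}\label{s:known}

Fix an integer $n\ge2$ and $p\in(1,n)$. Put $p'=\frac p{p-1}$ and $\ps=\frac{np}{n-p}$, and let $\omega_n$ be the volume of the Euclidean unit ball. A \emph{metric measure space} $(M,\dd,\m)$ is a proper metric space with a Borel measure which is positive and finite on each open ball $B_x(\rho)$. We write $\Lip(M)$ for the compactly supported Lipschitz functions, and $|\nabla u|(x)=\limsup_{y\to x}|u(y)-u(x)|/\dd(x,y)$.

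To treat the whole family of inequalities at once, fix exponents
\[
0<r\le q\le\ps,\qquad r<\ps .
\]
Set $\Phi(0)=0$ and, for $u\ne0$,
\[
\Phi(u)=\Big(G(u)^{\ps-q}\int|u|^q\Big)^{1/\ps},\qquad
G(u)=\begin{cases}\big(\int|u|^q\big/\int|u|^r\big)^{\frac1{q-r}},&r<q,\\[2pt]
\exp\big(\int|u|^q\log|u|\big/\int|u|^q\big),&r=q.\end{cases}
\]
We study the inequality
\[
\Phi(u)\le\cC\,\|\nabla u\|_{p},\qquad\forall u\in\Lip(M),\tag*{$\GN_{\cC}$}
\]
and denote by $\cK=\cK(n,p,q,r)$ its best constant on $\R^n$. It covers the following cases.
\begin{itemize}
\item If $r<q$, it is the Gagliardo--Nirenberg inequality $\|u\|_q\le\cC^\theta\|\nabla u\|_p^\theta\|u\|_r^{1-\theta}$, where $\frac1q=\frac\theta\ps+\frac{1-\theta}r$. For $q=\ps$ this is the Sobolev inequality, and $\cK$ is the Aubin--Talenti constant \cite{Tal}.
\item If $r=q=p$, it is the $L^p$-logarithmic Sobolev inequality $\int|u|^p\log|u|^p\le\frac np\log(\cC^p\|\nabla u\|_p^p)$ for $\|u\|_p=1$.
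\end{itemize}
The limit $q=1$, $r\to0$ gives the Faber--Krahn-type inequality
\[
\|u\|_1\le\cC\,\|\nabla u\|_p\,\m(\operatorname{supp}u)^{1-1/\ps},\qquad\forall u\in\Lip(M),\tag*{$\FK_{\cC}$}
\]
whose best Euclidean constant is $\mathcal F=n^{-1/p}\omega_n^{-1/n}(p'+n)^{-1/p'}$; see \cite{CNV}.

Extending Riemannian results of Ledoux \cite{Led99} and Xia \cite{Xia}, Krist\'aly proved the following.

\medskip
\noindent\textbf{Theorem A} \cite[Theorems 1.1--1.3]{Kri16}\textbf{.}
\emph{Let $(M,\dd,\m)$ satisfy $\mathsf{CD}(K,n)$ with $K\ge0$, and let $\liminf_{\rho\to0}\m(B_{x_0}(\rho))/(\omega_n\rho^n)=1$ at some point $x_0$. Let $\{q,r\}=\{\alpha p,\alpha(p-1)+1\}$ with $0<\alpha\le\frac n{n-p}$. If $\GN_\cC$ holds with $\cC\ge\cK$, then $K=0$ and
\begin{equation}\label{sharp}
\m(B_x(\rho))\ge(\cK/\cC)^n\omega_n\rho^n\qquad\text{for all }x\in M,\ \rho>0.
\end{equation}
The same is true for $\FK_\cC$, with $\mathcal F$ in place of $\cK$.}
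\medskip

For the sharpness of \eqref{sharp} under non-negative Ricci curvature, see \cite{BK,Kri25}. Without curvature assumptions, bounds $\m(B_x(\rho))\ge c\rho^n$ with non-optimal constants go back to Akutagawa \cite{Aku}, Carron \cite{Car96}, and Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS}. Ledoux proposed that curvature is not needed for the sharp bound either.

\medskip
\noindent\textbf{Conjecture} \cite[p.~362]{Led00}\textbf{.}
\emph{If a complete Riemannian $n$-manifold satisfies the Sobolev inequality with the Aubin--Talenti constant, then each of its balls of radius $\rho$ has volume at least $\omega_n\rho^n$.}
\medskip

This is true for $p=1$, by integrating the isoperimetric inequality. Carron \cite{Car12} obtained an asymptotic version: if $\m(B_x(\rho))/(\omega_n\rho^n)$ \emph{has a limit} as $\rho\to\infty$, then this limit is at least $(\cK/\cC)^n$. Krist\'aly \cite{Kri25} extended this to metric measure spaces and to a large family of inequalities, including those of Theorem A; he also indicates a more involved estimate for the case in which the limit does not exist. These are the closest earlier results known to us.

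\subsection{Statement of main results}\label{s:main}

\subsubsection{Volume non-collapsing on metric measure spaces}

Call a continuous weight $w:[0,1]\to(0,\infty)$ \emph{admissible} if, with respect to the measure $w\,d\rho$, one has $\Phi(U)\le\cK\|U'\|_p$ for all Lipschitz $U$ with $U(1)=0$. Define
\begin{equation}\label{kappa}
\kappa=\kappa(n,p,q,r)=\inf\Big\{\frac1{\omega_n}\int_0^1w\,d\rho:\ w\text{ is admissible}\Big\}.
\end{equation}

\begin{theorem}[Gagliardo--Nirenberg and logarithmic Sobolev inequalities]\label{t:GN}
One has $0<\kappa<1$. If a metric measure space satisfies $\GN_\cC$ for some $\cC>0$, then the following hold at every point $x$.
\begin{itemize}
\item[(i)] $\m(B_x(\rho))\ge\kappa\,(\cK/\cC)^n\omega_n\rho^n$ for all $\rho>0$.
\item[(ii)] For $\eps\in(0,1)$ there is $L=L(\eps,n,p,q,r)$ such that every interval $[R,LR]$, $R>0$, contains a radius $\rho$ with $\m(B_x(\rho))\ge(1-\eps)(\cK/\cC)^n\omega_n\rho^n$. In particular,
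\[
\limsup_{\rho\to\infty}\frac{\m(B_x(\rho))}{\omega_n\rho^n}\ge\Big(\frac\cK\cC\Big)^n .
\]
\end{itemize}
\end{theorem}

At the Faber--Krahn endpoint there is no loss at all.

\begin{theorem}[Faber--Krahn-type inequality]\label{t:FK}
If a metric measure space satisfies $\FK_\cC$ for some $\cC>0$, then $\m(B_x(\rho))\ge(\mathcal F/\cC)^n\omega_n\rho^n$ for all $x\in M$ and $\rho>0$.
\end{theorem}

\begin{remark}
(a) If $\m(B_x(\rho))/\rho^n$ is non-increasing, Theorem \ref{t:GN}(ii) gives \eqref{sharp}. By the Bishop--Gromov and Bonnet--Myers theorems, Theorems \ref{t:GN} and \ref{t:FK} therefore contain Theorem A.

(b) Multiples of the Lebesgue measure on $\R^n$ show that Theorem \ref{t:FK} and the bound on the upper limit are sharp.

(c) We do not have a closed formula for $\kappa$. For the Sobolev inequality we prove in \S\ref{s:1d} that
\begin{equation}\label{explicit}
\frac{(p/n)^n}{(n+1)\,\omega_n\cK^n}\le\kappa\le p\Big(\frac{n-p}{n-1}\Big)^{n-1}.
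\end{equation}
Thus $0.22<\kappa\le\frac12$ for $n=3$, $p=2$. By the formula for the Aubin--Talenti constant, both sides of \eqref{explicit} have order $(n-p)^{n-1}$ as $p\to n$.
\end{remark}

\subsubsection{Optimality in smooth settings}

A Riemannian $n$-manifold is Euclidean at small scales, which forces $\cC\ge\cK$; cf.\ \cite[Lemma 3.1]{Kri16}. When $\cC=\cK$, the inequality is thus almost saturated near every point. Our main result says that even this gives no better volume bound.

\begin{theorem}[Optimality]\label{t:opt}
For every $\cC\ge\cK$ and $\eps>0$ there is a smooth, complete, connected Riemannian $n$-manifold $(M,g)$ of non-positive sectional curvature which satisfies $\GN_\cC$ and for which, at every $x\in M$,
\[
\liminf_{\rho\to\infty}\frac{\operatorname{Vol}_g(B_x(\rho))}{\omega_n\rho^n}<(\kappa+\eps)\Big(\frac\cK\cC\Big)^n,\qquad
\limsup_{\rho\to\infty}\frac{\operatorname{Vol}_g(B_x(\rho))}{\omega_n\rho^n}<\infty .
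\]
\end{theorem}

\begin{corollary}
Ledoux's conjecture is false for every $n\ge2$ and $p\in(1,n)$, even for arbitrarily large radii. So is its analogue for each inequality $\GN_\cK$. The infimum of $\operatorname{Vol}_g(B_x(\rho))/(\omega_n\rho^n)$ over all balls in all complete $n$-manifolds satisfying $\GN_\cK$ equals $\kappa$.
\end{corollary}

\begin{remark}
The manifolds of Theorem \ref{t:opt} have infinite topological type. For $n=3$, $p=2$ there is also a short counterexample on $\R^3$, which concerns only small balls. Let $g=\phi(x_1)^4|dx|^2$, where $\phi\ge1$ is smooth, convex and equal to $2+x_1$ near $0$. This metric is complete, with scalar curvature $S=-8\phi^{-5}\phi''\le0$. Since $\int(|\nabla u|^2+\frac18Su^2)\,dv_g=\int|\nabla(\phi u)|^2dx$ and $\int u^6dv_g=\int(\phi u)^6dx$, it satisfies the optimal Euclidean Sobolev inequality. Near the origin $S=0$ and $|\mathrm{Rm}|^2=4|\mathrm{Ric}|^2\neq0$, so Gray's expansion \cite{Gray} becomes
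\[
\operatorname{Vol}_g(B_0(\rho))=\omega_3\rho^3\big(1-\tfrac1{3150}|\mathrm{Ric}(0)|^2\rho^4+O(\rho^6)\big).
\]
\end{remark}

\noindent\textbf{Notations.} We put $n'=\frac n{n-1}$, $I_d(v)=d\,\omega_d^{1/d}v^{1-1/d}$ for $v>0$, $I_d(0)=0$, and $I=I_n$. On a manifold, $|E|$ and $P(E)$ are the volume and the perimeter of $E$. Intervals carry the Lebesgue measure unless a weight is indicated. The positive constants $c,C$ may change from line to line and may always depend on $n,p,q,r$.

\section{Volume non-collapsing without curvature}

We first rewrite $\GN_\cC$ as a generalized Sobolev inequality, in the spirit of Flucher and M\"uller \cite{FM}. For $b\ge0$ let $F_b$ be the continuous even function with
\[
F_b(s)=s^q+b\,\frac{s^q-s^r}{q-r},\qquad s>0,
\]
where the fraction means $s^q\log s$ if $r=q$. Put $F=F_{\ps-q}$. Since $\frac{1-G^{r-q}}{q-r}\le\log G$ and $1+b\log G\le G^b$, on every measure space
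\begin{equation}\label{lin}
\int F_b(u)\le G(u)^b\int|u|^q,\qquad\text{with equality if }G(u)=1 .
\end{equation}
As $G$ and $\Phi$ are homogeneous of degree one, $\GN_\cC$ is equivalent to
\begin{equation}\label{Fform}
\int F(u)\le\big(\cC\|\nabla u\|_p\big)^{\ps},\qquad\forall u\in\Lip(M).
\end{equation}
On a one-point space \eqref{lin} gives $F(s)\le|s|^\ps$; hence $\Phi(u)\le\|u\|_\ps$ in general. It follows that, for a finite measure, $\Phi$ is continuous under uniform convergence. Multiplying the measure by $a$ multiplies $\Phi$ by $a^{1/\ps}$, and the best constant in $\GN_\cC$ by $a^{-1/n}$. The convexity of $s\mapsto\log\int_{\{u\ne0\}}|u|^s$ gives
\begin{equation}\label{Glow}
G(u)^q\ge\frac1{\m(\{u\ne0\})}\int|u|^q .
\end{equation}
We will use three elementary properties of $F$.
\begin{itemize}
\item[(F1)] $F(s)/s^q$ is non-decreasing on $(0,\infty)$.
\item[(F2)] $F'(s)\le Cs^{\ps-1}$ for $s>0$.
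\item[(F3)] If $q<\ps$, there is $s_1>0$ such that $-F(s)/s^{r/2}$ is positive and increasing on $(0,s_1]$, and $|F'(s)|\le Cs^{\ps-1}$ for $s\ge s_1$.
\end{itemize}

\begin{lemma}\label{l:stab}
For every $\eps>0$ there are $d_\eps\ge0$ and $C_\eps$ such that
\[
F(s)\le F\big((t-d_\eps)_+\big)+\eps s^\ps+C_\eps|s-t|^\ps,\qquad s,t\ge0 .
\]
\end{lemma}

\begin{proof}
If $q=\ps$, take $d_\eps=0$. Otherwise let $d>0$ and $t'=(t-d)_+$. If $|s-t|\le d$, then $s-2d\le t'\le s$. So $F(s)-F(t')$ is non-positive when $s\le s_1$, and is at most $2Cd\,s^\ps/s_1$ when $s>s_1$. Fix $d=d_\eps$ with $2Cd\le\eps s_1$. If $|s-t|>d$, then $|s-t'|\le2|s-t|$, and (F3) gives
\[
|F(s)-F(t')|\le C+C(s+|s-t|)^{\ps-1}|s-t| .
\]
Now use $1\le(|s-t|/d)^\ps$ and Young's inequality.
\end{proof}

For a compactly supported, absolutely continuous $f$ on $[0,\infty)$, the radial function $f(\omega_n|x|^n)$ on $\R^n$ has $p$-energy $\cE(f)=\int_0^\infty I^p|f'|^p$. Hence
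\begin{equation}\label{eucl}
\int_0^\infty F(f)\le\big(\cK^p\cE(f)\big)^{\ps/p}.
\end{equation}
The Euclidean Sobolev inequality and H\"older's inequality (note that $p'>n'$) also give
\begin{equation}\label{hardy}
\|f\|_\ps+\|f\|_\infty\le C\,\big\|(1+v)^{1/n'}f'\big\|_p .
\end{equation}

\subsection{The one-dimensional problem}\label{s:1d}

For $0\le\sigma\in L^1(0,1)$ put $T_\sigma\varphi(v)=\int_v^1\varphi\sigma$. Let $N(\sigma)\le\infty$ be the least constant such that
\[
\Phi(T_\sigma\varphi)\le N(\sigma)\|\varphi\|_p\qquad\text{for all bounded Borel }\varphi:(0,1)\to\R .
\]

\begin{lemma}\label{l:kappa}
One has
\begin{equation}\label{kN}
\kappa\,\omega_n\cK^n=\inf_\sigma\Big(N(\sigma)\Big/\int_0^1\sigma\Big)^n>0,
\end{equation}
whether $\sigma\ne0$ ranges over the non-negative functions in $L^1(0,1)$ or in $C_c^\infty(0,1)$.
\end{lemma}

\begin{proof}
For a continuous weight $w>0$ on $[0,R]$, let $\cC(w)$ be the best constant in $\Phi(U)\le\cC\|U'\|_p$ among functions with $U(R)=0$. The quantity $(\cC(w)/R)^n\int w$ is invariant under rescaling of the distance and of the measure, so its infimum is $\kappa\omega_n\cK^n$. Normalize $\int w=1$ and use the volume coordinate
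\begin{equation}\label{dict}
v=\int_0^\rho w,\qquad\sigma(v)=\frac1{w(\rho)},\qquad\rho=\int_0^v\sigma,\qquad\varphi(v)=-U'(\rho).
\end{equation}
Then $R=\int\sigma$ and $\cC(w)=N(\sigma)$. So the equality in \eqref{kN} holds with $\sigma$ ranging over the positive functions in $C[0,1]$.

The functional $N$ is continuous on $L^{p'}$. Indeed, $\{T_\sigma\varphi:\|\varphi\|_p\le1\}$ is relatively compact in $C[0,1]$, $\Phi$ is continuous on $C[0,1]$, and $\|T_\sigma\varphi-T_{\tilde\sigma}\varphi\|_\infty\le\|\sigma-\tilde\sigma\|_{p'}\|\varphi\|_p$. Moreover, $0\le\tilde\sigma\le\sigma$ implies $N(\tilde\sigma)\le N(\sigma)$, as one sees by replacing $\varphi$ with $\varphi\tilde\sigma/\sigma$. By truncation and density, all three classes give the same infimum.

Finally, take $\varphi=\mathbf 1_{(v/2,v)}$. Then $T_\sigma\varphi$ vanishes on $(v,1)$ and equals $a=\int_{v/2}^v\sigma$ on $(0,v/2)$. By \eqref{Glow}, $\Phi(T_\sigma\varphi)\ge2^{-1/q}a\,v^{1/\ps}$, so $a\le2^{1/q}N(\sigma)v^{1/n}$. Summing over $v=2^{-j}$ gives $\int\sigma\le CN(\sigma)$.
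\end{proof}

\begin{proposition}\label{p:less}
One has $\kappa<1$.
\end{proposition}

\begin{proof}
The Euclidean ball of volume one corresponds to $\sigma=1/I$, with $\int_0^1\sigma=\omega_n^{-1/n}$. We perturb it near the boundary.

\textsc{Step 1} (\emph{The perturbation}). The small numbers $H\le\frac12$, $\xi\le\frac14$ and $\eta\le\frac12$ will be chosen in this order. Put
\[
J_0=[1-\xi H,1],\qquad J_1=[1-H,1-\xi H),\qquad J_2=[1-H,1-\tfrac H2]\subset J_1 .
\]
Let $\vartheta$ equal $1-\eta$ on $J_0$, $1+\eta\xi/2$ on $J_1$, and $1$ elsewhere. Set $\sigma=\vartheta^{-1/p}/I$. Since $I(1)<2I(1-H)$, the $\eta$-derivative of $\int_0^1\sigma$ at $\eta=0$ is positive. By \eqref{kN}, it suffices to show that $N(\sigma)\le\cK$ for small $\eta$.

Otherwise there is $u=|T_\sigma\varphi|$ with $G(u)=1$ such that
\begin{equation}\label{viol}
\int F(u)=\int u^q>\Big(\cK^p\big[\cE(u)+\eta(\tfrac\xi2e_1-e_0)\big]\Big)^{\ps/p},\qquad e_i=\int_{J_i}I^p|u'|^p .
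\end{equation}
By \eqref{eucl}, $\xi e_1<2e_0$. We will find $f$ with
\begin{equation}\label{goal}
\int F(f)\ge\int F(u),\qquad\cE(f)\le\cE(u)-c_pe_0,\qquad c_p=\tfrac12(1-2^{1-p}).
\end{equation}
For $\eta\le c_p$, this contradicts \eqref{eucl} and \eqref{viol}.

If $q=\ps$, stretch the graph of $u$ over $J_0$ horizontally by the factor $2$. The energy $e_0$ becomes at most $2^{1-p}(1+C\xi)e_0$, so \eqref{goal} holds for small $\xi$.

\textsc{Step 2} (\emph{The case $q<\ps$}). By \eqref{Glow}, $\int u^q\le1$, so \eqref{viol} gives $\cE(u)\le2\cK^{-p}$. Hence $u\le CH^{1/p'}$ on $[1-H,1]$. Fix $H$ so that this bound is at most $s_1$. From now on $C$ may depend on $H$. Let $t=\max_{J_0}u$ and $\mu=\min_{J_2}u$. By H\"older's inequality, $t^p\le C\xi^{p-1}e_0$. Let $\eps\in(0,1)$.

Suppose first that $t\le\eps\mu$. Then $|F(t)|\le\eps^{r/2}|F(\mu)|$ by (F3). Put $\beta=2\xi\eps^{r/2}$. Define $f$ by keeping $u$ on $[0,1-H]$, compressing its graph over $J_2$ horizontally by the factor $1-\beta$, translating the rest to the left accordingly, and stretching the part over $J_0$ by the factor $2$. Then
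\[
\int F(f)-\int F(u)=\beta\int_{J_2}|F(u)|-\int_{J_0}|F(u)|\ge\tfrac12\beta H|F(\mu)|-\xi H|F(t)|\ge0 .
\]
Since $I$ is increasing and $\beta e_1\le4\eps^{r/2}e_0$,
\[
\cE(f)-\cE(u)\le C\beta e_1+\big(2^{1-p}(1+C\xi)-1\big)e_0\le(C\eps^{r/2}+C\xi-2c_p)e_0 .
\]

Suppose next that $t>\eps\mu$. Choose $v_0\in J_2$ with $u(v_0)=\mu$. Let $l$ be the affine function with $l(v_0)=\mu$ and $l(1-\xi H)=0$. Put $f=u$ on $[0,v_0]$ and $f=\min\{u,l_+\}$ beyond $v_0$. Then $F(f)\ge F(u)$ by (F3), $f=0$ on $J_0$, and
\[
\cE(f)-\cE(u)\le C\mu^p-e_0\le(C\eps^{-p}\xi^{p-1}-1)e_0 .
\]
Choosing first $\eps$ and then $\xi$ small, independently of $u$ and $\eta$, gives \eqref{goal} in both cases.
\end{proof}

\begin{proof}[Proof of \eqref{explicit}]
Here $q=\ps$ and $\Phi=\|\cdot\|_q$. Let $q'=\frac q{q-1}$ and $\beta=\frac n{p(n+1)}$. Integration by parts gives $\int v^\beta\varphi\sigma=\int\beta v^{\beta-1}T_\sigma\varphi$. By duality, $\|v^\beta\sigma\|_{p'}\le N(\sigma)\|\beta v^{\beta-1}\|_{q'}$. Therefore
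\[
\int\sigma\le\|v^{-\beta}\|_p\,\|\beta v^{\beta-1}\|_{q'}\,N(\sigma)=\frac np(n+1)^{1/n}N(\sigma),
\]
which is the lower bound.

For the upper bound, take $w=n\omega_n\min\{\rho,1\}^{n-1}$ on $[0,R]$ with $R=\frac{n-1}{n-p}$. This is a Euclidean unit ball followed by a cylinder. Map $[0,\infty)$ onto $[0,R)$ by $\rho(s)=\int_0^s\min\{1,t^{-\frac{n-1}{p-1}}\}\,dt$. If $U(R)=0$, the function $U(\rho(|x|))$ on $\R^n$ vanishes at infinity, has the same $p$-energy as $U$, and has at least the same $L^q$-norm. So $\cC(w)\le\cK$. The function $\sigma$ associated with $w$ is integrable, and Lemma \ref{l:kappa} gives $\kappa\le\int w/(\omega_nR^n)=pR^{1-n}$.
\end{proof}

\subsection{Gagliardo--Nirenberg and logarithmic Sobolev inequalities}

We have proved that $0<\kappa<1$. As in \cite{Led99,Car12,Kri16,Kri25}, the volume estimates come from test functions depending on the distance to $x$. Write $V(\rho)=\m(B_x(\rho))$.

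\begin{proof}[Proof of Theorem \ref{t:GN}(i)]
Fix $R>0$. Let $\nu$ be the probability measure on $[0,R)$ obtained by pushing forward $V(R)^{-1}\m|_{B_x(R)}$ under $\dd(x,\cdot)$. For $\varphi\in C_c([0,R))$ put $U(s)=\int_s^R\varphi$ on $[0,R]$, and $U=0$ beyond. Testing $\GN_\cC$ with $U(\dd(x,\cdot))$ gives
\begin{equation}\label{nu}
\Phi_\nu(U)\le\cC\,V(R)^{1/n}\|\varphi\|_{L^p(\nu)} .
\end{equation}
By approximation in $L^p(\nu+ds)$, this holds for all bounded Borel $\varphi$.

If $\nu(Z)=0$, the choice $\varphi=\mathbf 1_Z$ gives $U=0$ $\nu$-a.e. As $0\in\operatorname{supp}\nu$, we get $U(0)=0$, so $Z$ is Lebesgue null. Thus $ds=f\,d\nu$ for a density $f\geq0$, which vanishes at the atoms of $\nu$.

Let $\varrho:(0,1)\to[0,R)$ be non-decreasing and push the Lebesgue measure to $\nu$. Put $\sigma=f\circ\varrho$, so that $\int\sigma=R$. The map $\varrho$ is injective outside the intervals sent to atoms, and $\sigma=0$ on those intervals. Given a bounded Borel $\tilde\varphi$ on $(0,1)$, choose $\varphi$ vanishing at the atoms, with $\varphi\circ\varrho=\tilde\varphi$ outside those intervals. Then $U\circ\varrho=T_\sigma\tilde\varphi$ and $\|\varphi\|_{L^p(\nu)}\le\|\tilde\varphi\|_p$. So \eqref{nu} gives $N(\sigma)\le\cC V(R)^{1/n}$, and \eqref{kN} finishes the proof.
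\end{proof}

\begin{proof}[Proof of Theorem \ref{t:GN}(ii)]
After rescaling $\dd$ and $\m$, we may assume that $R=1$ and $\cC=\cK$. Suppose that $V(\rho)<(1-\eps)\omega_n\rho^n$ on $[1,L]$. We must bound $L$.

\textsc{Step 1} (\emph{An inequality linear in $\m$}). Put $a=1-\eps/2$. By symmetrization and approximation, there is a non-increasing $U\in C^1([0,\infty))$, vanishing on $[1,\infty)$, such that $u_0(y)=U(|y|)$ satisfies $\Phi(u_0)>a^{1/n}\cK\|\nabla u_0\|_p$ on $\R^n$. Let $X=\int_{\R^n}u_0^q$ and $u_\lambda=U(\dd(x,\cdot)/\lambda)$. Since $V(\rho)\le(1-\eps)\omega_n\rho^n+\omega_n$ on $(0,L]$, the layer cake formula gives
\[
\int u_\lambda^q\,d\m\le(1-\eps)X\lambda^n+\omega_nU(0)^q\le aX\lambda^n,\qquad\lambda_0\le\lambda\le L,
\]
where $\lambda_0\ge1$ depends only on $U$ and $\eps$. We may assume that $L>\lambda_0$.

With $b=p(\ps-q)/\ps$ one has $G(u)^b\int|u|^q=(\int|u|^q)^{p/n}\Phi(u)^p$. We normalize $U$ so that $G(u_0)=1$, and set
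\[
\Psi=\cK^p(aX)^{p/n}|U'|^p-F_b(U).
\]
By \eqref{lin} and $\GN_\cK$,
\begin{equation}\label{Psi}
\int_M\Psi\big(\dd(x,\cdot)/\lambda\big)\,d\m\ge0,\qquad\lambda_0\le\lambda\le L.
\end{equation}
On the other hand, $\gamma:=-\int_0^1\Psi(t)t^{n-1}dt>0$, by the choice of $U$ and the equality case of \eqref{lin}.

\textsc{Step 2} (\emph{Averaging over scales}). Let $k(s)=\int_{\lambda_0}^L\Psi(s/\lambda)\lambda^{-n-1}d\lambda$. With constants depending on $\Psi$, we have $|k|\le C\lambda_0^{-n}$, $k=0$ on $[L,\infty)$, and
\[
k(s)=s^{-n}\int_{s/L}^1\Psi(t)t^{n-1}dt\le-\gamma s^{-n}+CL^{-n},\qquad\lambda_0\le s<L .
\]
By \eqref{Psi}, $\int k(\dd(x,\cdot))\,d\m\ge0$. Hence
\[
\gamma\int_{B_x(L)\setminus B_x(\lambda_0)}\dd(x,\cdot)^{-n}d\m\le C\lambda_0^{-n}V(\lambda_0)+CL^{-n}V(L)\le C .
\]
By part (i), the integral on the left is at least
\[
n\int_{\lambda_0}^L\big(V(\rho)-V(\lambda_0)\big)\rho^{-n-1}d\rho\ge n\kappa\omega_n\log(L/\lambda_0)-\omega_n .
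\]
This bounds $L$ in terms of $\eps,n,p,q,r$.
\end{proof}

\subsection{The Faber--Krahn-type inequality}

\begin{proof}[Proof of Theorem \ref{t:FK}]
Let $\nu$ now be the push-forward of $\m|_{B_x(R)}$, without normalization. The test functions used for \eqref{nu} give, for every bounded Borel $\varphi\ge0$,
\[
\int_0^R\varphi V\,ds\le\cC\,\|\varphi\|_{L^p(\nu)}V(R)^{1-1/\ps}.
\]
Take $\varphi=V^\beta$ with $\beta=\frac1{n(p-1)}$, and put $\gamma=1+\frac{p'}n=1+\beta p=1+\beta+\frac1n$. Since $V(s)=\nu([0,s))$, we have $\nu(\{V>t\})\le V(R)-t$ for $0\le t\le V(R)$. Thus $\int V^{\beta p}d\nu\le V(R)^\gamma/\gamma$, and
\[
Y(R):=\frac{\gamma^{1/p}}{\cC}\int_0^RV^{\gamma-1/n}ds\le V(R)^\gamma,\qquad R>0 .
\]
It follows that $Y'\ge\gamma^{1/p}\cC^{-1}Y^{1-\frac1{n\gamma}}$ a.e. As $Y>0$, integration yields
\[
V(R)^{1/n}\ge Y(R)^{\frac1{n\gamma}}\ge\frac R{n\gamma^{1/p'}\cC}=\frac{\mathcal F}{\cC}\,\omega_n^{1/n}R .\qedhere
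\]
\end{proof}

\section{Optimality in smooth settings}

We first build a weighted half-line with the required volume growth and with a constant strictly below $\cC$. We then approximate it by a manifold on which sets of small volume satisfy the \emph{exact} Euclidean isoperimetric inequality. The exact inequality controls the top of a function, and the half-line controls the rest.

\subsection{A weighted half-line}

\begin{lemma}\label{l:half}
Given $\cC,\eps>0$, there are $\cC'<\cC$ and a smooth $w:[0,\infty)\to(0,\infty)$ such that:
\begin{itemize}
\item[(a)] $\log w$ is Lipschitz, and $w(\rho)/(1+\rho)^{n-1}$ lies between two positive constants;
\item[(b)] $([0,\infty),w\,d\rho)$ satisfies $\GN_{\cC'}$;
\item[(c)] $\liminf_{\rho\to\infty}(\omega_n\rho^n)^{-1}\int_0^\rho w<(\kappa+\eps)(\cK/\cC)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l:kappa} and homogeneity, there are $0\le\sigma_*\in C_c^\infty(0,1)$ and $\cC'$ with
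\[
N(\sigma_*)<\cC'<\cC,\qquad\Big(\int\sigma_*\Big)^{-n}<(\kappa+\eps)(\cK/\cC)^n\omega_n .
\]
Say $\sigma_*=0$ on $(0,\delta)$. For $\Lambda\ge2$ and $\zeta\in(0,1)$, let $S_0=0$, $S_{j+1}=S_j+\Lambda^j$ and $J_j=[S_j,S_{j+1})$. Define
\[
\sigma_1(v)=\Lambda^{-j/n'}\sigma_*\big(\Lambda^{-j}(v-S_j)\big)\ \text{ on }J_j,\qquad\sigma=\sigma_1+\zeta(1+v)^{-1/n'},
\]
and let $w$ correspond to $\sigma$ through \eqref{dict}.

Since $1+v\le3\Lambda^j$ on $J_j$, we have $\sigma_1+(1+v)|\sigma_1'|\le C(1+v)^{-1/n'}$, with $C$ independent of $\Lambda$ and $\zeta$. This gives (a), because $(\log w)'=-\sigma'/\sigma^2$. At $v=S_{j+1}\le\frac\Lambda{\Lambda-1}\Lambda^j$ we have $\rho\ge\Lambda^{j/n}\int\sigma_*$. This gives (c) for large $\Lambda$.

For (b), let $u(v)=\int_v^\infty\varphi\sigma$, where $\varphi$ is bounded and compactly supported and $\|\varphi\|_p=e$. Put $u_1(v)=\int_v^\infty\varphi\sigma_1$, $t_j=u_1(S_{j+1})$, and $z=u_1-t_j$ on $J_j$. By \eqref{hardy},
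\[
\|u\|_\ps+\|u_1\|_\ps\le Ce,\qquad\|u-u_1\|_\ps\le C\zeta e .
\]
Moreover, $u_1=t_j$ on an initial part of $J_{j+1}$ of length $\delta\Lambda^{j+1}$, so
\[
\|u_1-z\|_\ps^\ps=\sum_j|t_j|^\ps\Lambda^j\le(\delta\Lambda)^{-1}\|u_1\|_\ps^\ps .
\]
On $J_j$, any truncation $(|z|-d)_+$ tends to zero at the right endpoint and has derivative bounded by $|\varphi|\sigma_1$. The rescaling from $(0,1)$ to $J_j$ preserves the best constant, since $\frac1n+\frac1\ps=\frac1p$. Hence $\int_{J_j}F((|z|-d)_+)\le(N(\sigma_*)\|\varphi\|_{L^p(J_j)})^\ps$. Summing over $j$ and using Lemma \ref{l:stab} with a parameter $\eps_1$, we get
\[
\int F(u)\le\Big(N(\sigma_*)^\ps+C\eps_1+CC_{\eps_1}\big(\zeta^\ps+(\delta\Lambda)^{-1}\big)\Big)e^\ps .
\]
Take $\eps_1$ small, then $\zeta$ small and $\Lambda$ large. This gives \eqref{Fform} with the constant $\cC'$.
\end{proof}

\subsection{Exact isoperimetry for small volumes}

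Say that a complete Riemannian $d$-manifold has the property $\mathrm{Iso}(a)$ if $P(E)\ge I_d(|E|)$ for all bounded sets with $|E|<a$. It suffices to check this for connected open sets with smooth boundary, by approximation and the subadditivity of $I_d$. Let $\T=\R/2\ell\mathbb Z$. The next lemma is a standard symmetrization and slicing argument; cf.\ \cite{Ros}.

\begin{lemma}\label{l:prod}
If $Y^d$ has $\mathrm{Iso}(a\ell^d)$, then $Y\times\T$ has $\mathrm{Iso}(a'\ell^{d+1})$, where $a'=a'(a,d)>0$. In particular, $\T^2$ has $\mathrm{Iso}(a_2\ell^2)$ for an absolute constant $a_2>0$.
\end{lemma}

\begin{proof}
Scale so that $\ell=1$, and require $I_{d+1}(a')\le2a$. Let first $E\subset Y\times\R$ be smooth, with $|E|<a'$. We may assume that $P(E)<2a$ and that the last coordinate is a Morse function on $\partial E$. The volume $A(t)$ of the slice $E_t$ is then absolutely continuous, and the coarea formula gives
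\[
P(E)\ge\int\sqrt{A'(t)^2+P(E_t)^2}\,dt .
\]
Thus $A\le P(E)/2<a$, so $P(E_t)\ge I_d(A(t))$. Hence $P(E)$ is at least the perimeter of the solid of revolution in $\R^{d+1}$ with slice volumes $A(t)$. So $Y\times\R$ has $\mathrm{Iso}(a')$.

Now suppose that $E\subset Y\times\T$ has volume $v<a'$ and $P(E)<I_{d+1}(v)$. Let $f(t)$ be the volume of its part over $(-t,t)$. After a rotation of $\T$, $f(\frac12)\le v/2$. Cutting $E$ at $\pm t$ produces two sets which lift to $Y\times\R$. For a.e.\ $t\in(0,\frac12)$, therefore,
\[
P(E)+2f'\ge I_{d+1}(f)+I_{d+1}(v-f)\ge I_{d+1}(v)+\big(2-2^{\frac d{d+1}}\big)I_{d+1}(f),
\]
where we used concavity. So $f'>c\,f^{d/(d+1)}$ a.e., with strict inequality. Hence $f>0$ and $f(\frac12)\ge c(d)$, which is impossible for small $a'$. The last claim follows because $\T$ has $\mathrm{Iso}(\ell)$.
\end{proof}

Let $\pi:\Sigma\to\T^2$ be a branched covering by a connected surface, possibly of infinite degree. Assume that its branch points $\beta_1,\beta_2,\dots$ are simple and form a closed discrete subset of $\Sigma$, and that the pulled-back flat metric $g_0$ is complete. Choose pairwise disjoint cone discs of angle $4\pi$ and radii $R_j$ around the $\beta_j$. In each of them, let $t$ be the distance to the centre.

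We smooth $g_0$ as follows. Fix a smooth convex $\chi:\R\to\R$ which is constant near $-\infty$ and satisfies $\chi(s)=s$ for $s\ge0$. Given radii $e_j<R_j$, put $g=\lambda^2g_0$, where
\[
\lambda=e^{\chi(s)-s},\quad s=\tfrac12\log(t/e_j),\qquad\text{on }D_j=\{t<e_j\},
\]
and $\lambda=1$ elsewhere. In a conformal coordinate $z$ with $t=|z|^2$, the metric is $4e_j\exp\big(2\chi(\log(|z|/\sqrt{e_j}))\big)|dz|^2$. The exponent is smooth and subharmonic, so $g$ is smooth and non-positively curved. Also
\begin{equation}\label{lambda}
1\le\lambda^2\le e_j/t\quad\text{on }D_j .
\end{equation}
Thus $g$ is complete, and the smoothing adds at most $4\pi e_j^2$ to the area of $D_j$.

\begin{lemma}\label{l:smooth}
There is an absolute constant $c_0>0$ such that, if $e_j\le c_0R_j$ and $e_{j+1}\le e_j/2$ for all $j$, then $(\Sigma,g)$ has $\mathrm{Iso}(a_2\ell^2)$.
\end{lemma}

\begin{proof}
Let $E$ be a bounded, connected, smooth domain. Denote its area and perimeter by $\tilde A,\tilde P$ for $g$, and by $A,P$ for $g_0$. Suppose that $\tilde A<a_2\ell^2$ and $\tilde P^2<4\pi\tilde A$. Let $e$ be the sum of the $e_j$ over the discs $D_j$ which meet $E$.

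\textsc{Step 1} (\emph{The flat metric}). Let $\mu(y)=\#(E\cap\pi^{-1}(y))$. The divergence theorem for pulled-back vector fields shows that the total variation of $\mu$ on $\T^2$ is at most $P$. Put $A_i=|\{\mu\ge i\}|$ and $A'=\sum_{i\ge2}A_i$, so that $A=A_1+A'$. By the coarea formula and Lemma \ref{l:prod}, $P\ge\sum_i\sqrt{4\pi A_i}$. Since $\sqrt{A_1}\sum_{i\ge2}\sqrt{A_i}\ge\max\{\sqrt{A_1A'},A'\}\ge\frac12\sqrt{AA'}$, we obtain
\begin{equation}\label{gain}
P^2\ge4\pi\big(A+\sqrt{AA'}\big).
\end{equation}

\textsc{Step 2} (\emph{The cost of smoothing}). Split $E\cap D_j=E'\cup E''$, where $E'$ consists of the points $z$ such that $-z\in E$ too. The flat area of $E'$ is at most $2A'$. Among sets of given area, a centred disc maximizes the integral of $1/t$. So \eqref{lambda} gives, with integrals taken for $g_0$,
\[
\int_{E'}(\lambda^2-1)\le4e_j\sqrt{\pi A'} .
\]
A circle $\{t=\mathrm{const}\}$ is connected and has length $4\pi t$. If it meets $E''$, it must meet $\partial E$. As $t(\lambda+1)\le2e_j$, it follows that
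\[
\int_{E''}(\lambda^2-1)\le8\pi e_j\int_{\partial E\cap D_j}(\lambda-1)\le8\pi e_j(\tilde P-P).
\]
Summing over $j$, we get $\tilde A\le A+4e\sqrt{\pi A'}+8\pi e(\tilde P-P)$. On the other hand, by \eqref{gain},
\[
\frac{\tilde P^2}{4\pi}\ge\frac{P^2+2P(\tilde P-P)}{4\pi}\ge A+\sqrt{AA'}+\sqrt{A/\pi}\,(\tilde P-P).
\]
If $\sqrt A\ge50e$, these two estimates give $\tilde P^2\ge4\pi\tilde A$. Hence $\sqrt A<50e$.

\textsc{Step 3} (\emph{Very small sets}). Let $j$ be the least index such that $D_j$ meets $E$. Then $e\le2e_j$, so $\tilde A\le A+4\pi e^2\le Ce_j^2$ and $P\le\tilde P\le Ce_j$. If $E$ left the disc of radius $R_j$ around $\beta_j$, every circle with $R_j/2<t<R_j$ would either meet $\partial E$ or lie in $E$. This would give $R_j/2\le P+A/(2\pi R_j)\le Cc_0R_j$, which is false for small $c_0$.

So $E$ lies in a single smoothed cone, which extends to a complete, simply connected surface of non-positive curvature. On such a surface $\tilde P^2\ge4\pi\tilde A$ by Weil's theorem \cite{Weil}. This is a contradiction.
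\end{proof}

By Lemmas \ref{l:prod} and \ref{l:smooth}, there is $a_n>0$, depending only on $n$, such that
\begin{equation}\label{iso}
(\Sigma,g)\times\T^{n-2}\ \text{ has }\ \mathrm{Iso}(a_n\ell^n).
\end{equation}

\subsection{Manifolds approximating the half-line}

\begin{proposition}\label{p:geom}
Let $w$ satisfy Lemma \ref{l:half}(a). There are $c_w,\tau_0\in(0,1)$ with the following property. For all $\tau\in(0,\tau_0]$ and $\eta\in(0,\frac12)$, there exist a complete connected $n$-manifold $M$ of non-positive sectional curvature, a point $x_0\in M$, and a measure $\Pi$ on $M\times[0,\infty)$ such that:
\begin{itemize}
\item[(i)] $|B_{x_0}(\rho)|\le(1+\eta)\int_0^{\rho+1}w$ for all $\rho>0$.
\item[(ii)] The first marginal of $\Pi$ has density in $[1-\eta,1+\eta]$ with respect to the volume, and the second marginal is $w\,d\rho$.
\item[(iii)] For every $0\le u\in\Lip(M)$ there is $U\in\Lip([0,\infty))$ with $0\le U\le\max u$ and
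\[
\|U'\|_{L^p(w)}\le(1+\eta)\|\nabla u\|_p,\qquad\|u(x)-U(\rho)\|_{L^p(\Pi)}\le\eta\|\nabla u\|_p .
\]
\item[(iv)] Bounded sets satisfy $P(E)\ge I(|E|)$ if $|E|\le\tau$, and $P(E)\ge c_w(1+|E|)^{1/n'}$ if $|E|\ge\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\delta=\eta/3$. We will choose, in this order, a small $\ell\in(0,1)$, small numbers $\eps_k\le\ell^2$ for $k\ge0$, and the smoothing radii. Constants $C_\delta$ do not depend on these choices. The symbol $o(1)$ refers to $\ell\to0$ and is uniform in $k$.

\textsc{Step 1} (\emph{Construction}). Let
\[
W_k=\int_{k\ell}^{(k+1)\ell}w,\qquad m_k=\lceil W_k/(2\ell)^n\rceil,\qquad m_k'=\min\{m_k,m_{k+1}\}.
\]
The hypothesis on $w$ gives $m_k\ge c\ell^{1-n}$, $m_k(2\ell)^n=(1+o(1))W_k$ and $W_{k+1}=(1+o(1))W_k$.

Take copies $Q_{k,i}$ of $\T^2$, for $k\ge0$ and $1\le i\le m_k$, with coordinates $(x,y)$. To \emph{glue two copies along a segment} means to cut both along it and to identify each bank with the opposite bank in the other copy. We make two kinds of gluing.
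\begin{itemize}
\item Fix a closed arc $\Gamma\subset\T$ of length $2\ell(1-\delta)$. For $i\le m_k'$, glue $Q_{k,i}$ to $Q_{k+1,i}$ along the horizontal segment $\Gamma\times\{(k+1)\ell\}$.
\item Fix $m_k-1$ disjoint closed vertical segments in the open unit square. Tile $\T^2$ by the squares of the grid $(\ell/\nu_k)\mathbb Z^2$, where $\nu_k$ is a large integer, and copy this pattern into every tile. Glue $Q_{k,i}$ to $Q_{k,i+1}$ along all the copies of the $i$-th segment.
\end{itemize}
In each copy the segments are disjoint. We obtain a connected branched covering $\Sigma\to\T^2$, with simple branch points at the ends of the segments.

On $Q_{k,i}$, let $h(x,y)$ be the number in $[k\ell,(k+1)\ell]$ with $y\equiv\pm h\pmod{2\ell}$. This is compatible with the gluings and defines a proper $1$-Lipschitz function on $(\Sigma,g_0)$. In particular, $g_0$ is complete.

Smooth $g_0$ as in Lemma \ref{l:smooth}, and let $M=(\Sigma,g)\times\T^{n-2}$. Write $dv$ for its volume and $dv_0$ for the flat volume. We take the radii so small that each $D_j$ meets only its own segment, and that
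\begin{equation}\label{added}
(v-v_0)(M)\le a_n\ell^n/2 .
\end{equation}
Since $\lambda\ge1$, we have $dv_0\le dv$ and $|\nabla u|_0\,dv_0\le|\nabla u|\,dv$, where $|\nabla u|_0$ is computed in the flat metric.

Let $\Omega=(\T^2\setminus(\Gamma\times\{0,\ell\}))\times\T^{n-2}$. The \emph{layer} $L_k$ is the part of $\bigcup_iQ_{k,i}\times\T^{n-2}$ lying over $\Omega$. The layers are disjoint open sets which cover $M$ up to a null set, and $|L_k|=(1+o(1))W_k$. Choose $x_0$ with $h(x_0)=0$. Then $B_{x_0}(\rho)\subset\{h<\rho\}$, which gives (i). Property (ii) holds for
\[
\Pi=\sum_k\frac{dv|_{L_k}}{|L_k|}\otimes w\,d\rho|_{[k\ell,(k+1)\ell]} .
\]

\textsc{Step 2} (\emph{Poincar\'e inequalities on the layers}). For $u\in\Lip(M)$, let $u_{k,i}$ be its restriction to $Q_{k,i}\times\T^{n-2}$, viewed as a function on $\T^n$. The $m_k$ glued copies of a tile form a compact connected polyhedral surface which, up to scale, does not depend on $\nu_k$. Its $L^1$-Poincar\'e constant is therefore $C(k)\ell/\nu_k$. So, given $\eps_k$, we can choose $\nu_k$ such that
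\begin{equation}\label{slit}
\sum_{i,j}\int_{\T^n}|u_{k,i}-u_{k,j}|\le\eps_k\int_{L_k}|\nabla u|_0\,dv_0 .
\end{equation}
The mean $m_k^{-1}\sum_iu_{k,i}$ has no jumps across the vertical segments, so it belongs to $W^{1,1}(\Omega)$. Up to the scale $\ell$, the connected slit torus $\Omega$ depends only on $\delta$; its $L^1$-Poincar\'e constant is $C_\delta\ell$. Together with \eqref{slit}, this shows that the flat layer $L_k$ has $L^1$-Poincar\'e constant at most $C_\delta\ell$.

The same holds for the smooth metric. Indeed, the smoothed discs are rescalings of a single one, so radial maps of the discs give a homeomorphism between the flat and the smooth $L_k$ with an absolute bi-Lipschitz constant. The $L^p$-Poincar\'e inequality follows by applying the $L^1$ one to $|u-a|^{p-1}(u-a)$, where $a$ is a median of $u$.

Let $b_{k,i}$ be the flat mean of $u_{k,i}$ over $\Gamma\times\T^{n-1}$, and let $b_k=m_k^{-1}\sum_ib_{k,i}$. Then $b_k$ is a mean of $u$ for a measure which is at most $dv|_{L_k}$ and has mass at least $|L_k|/2$. Consequently,
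\begin{equation}\label{poin}
\sum_k\int_{L_k}|u-b_k|^s\,dv\le(C_\delta\ell)^s\|\nabla u\|_s^s,\qquad s\in\{1,p\}.
\end{equation}

\textsc{Step 3} (\emph{Proof of} (iii)). Let $U$ be the piecewise affine function with $U(k\ell)=b_k$. We claim that
\begin{equation}\label{energy}
\|U'\|_{L^s(w)}=\Big(\sum_kW_k\Big|\frac{b_{k+1}-b_k}\ell\Big|^s\Big)^{1/s}\le(1+3\delta)\|\nabla u\|_s,\qquad s\in\{1,p\}.
\end{equation}
Let $i\le m_k'$. For a.e.\ $(x,x')\in\Gamma\times\T^{n-2}$ and for either sign, the line $\rho\mapsto(x,\pm\rho,x')$, $k\ell\le\rho\le(k+2)\ell$, lifts to a curve which runs first in $Q_{k,i}$ and then in $Q_{k+1,i}$. Along it, $h=\rho$. The difference $b_{k+1,i}-b_{k,i}$ is the average, over these curves and over $\rho\in[k\ell,(k+1)\ell]$, of the increment of $u$ from $\rho$ to $\rho+\ell$. With $\psi_k=(1-|h/\ell-k-1|)_+$, Fubini's theorem gives
\[
\Delta_k:=\frac1{m_k'}\sum_{i\le m_k'}\frac{|b_{k+1,i}-b_{k,i}|}\ell\le\frac1{(1-\delta)m_k'(2\ell)^n}\int_M\psi_k|\nabla u|\,dv .
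\]
Both $m_k'(2\ell)^n$ and $\int\psi_k\,dv$ equal $(1+o(1))W_k$. By H\"older's inequality, $W_k\Delta_k^s\le(1+2\delta)^s\int\psi_k|\nabla u|^s\,dv$ for small $\ell$. As $\sum_k\psi_k\le1$,
\[
\Big(\sum_kW_k\Delta_k^s\Big)^{1/s}\le(1+2\delta)\|\nabla u\|_s .
\]
By \eqref{slit}, $|b_k-b_{k,i}|\le2\eps_k(2\ell)^{-n}(2W_k)^{1-1/s}\|\nabla u\|_s$. So we can choose the $\eps_k$, independently of $u$, such that replacing $\Delta_k$ by $|b_{k+1}-b_k|/\ell$ costs at most $\delta\|\nabla u\|_s$ in total. This proves \eqref{energy}.

By \eqref{poin} and \eqref{energy},
\[
\|u-U\|_{L^p(\Pi)}\le2C_\delta\ell\|\nabla u\|_p+\ell\|U'\|_{L^p(w)}\le\eta\|\nabla u\|_p
\]
for small $\ell$. Thus (iii) holds.

\textsc{Step 4} (\emph{Proof of} (iv)). Let $E$ be bounded, with $P=P(E)<\infty$. By approximation, \eqref{poin} and \eqref{energy} with $s=1$ hold for $u=\mathbf 1_E$, with $P$ in place of $\|\nabla u\|_1$. Likewise, the sum over $k$ of the left sides of \eqref{slit} is at most $\ell^2P$. Note that $b_j\le\frac12$ implies $|E\cap L_j|\le2\int_{L_j}|\mathbf 1_E-b_j|\,dv$.

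\emph{Case 1: $b_k>\frac12$ for some $k$.} Take the largest such $k$. Then $\int_{k\ell}^\infty|U'|\ge\frac12$, and \eqref{energy} gives $P\ge c(1+k\ell)^{n-1}$. For small $\ell$, \eqref{poin} yields
\[
1+|E|\le1+\sum_{j\le k}|L_j|+2C_\delta\ell P\le C(1+k\ell)^n+P\le CP^{n'} .
\]
Here $c$ and $C$ depend only on $w$ and $n$. So $P\ge c_w(1+|E|)^{1/n'}$ for some $c_w\in(0,1)$. We fix $\tau_0\in(0,1)$ with $I(\tau_0)\le c_w$; then (iv) holds in this case.

\emph{Case 2: $b_k\le\frac12$ for all $k$.} Then $|E|\le2C_\delta\ell P$. If $|E|\ge\tau$, this gives $P\ge1+|E|$ for small $\ell$. It remains to exclude $P<I(|E|)$. In that event, the bound on $|E|$ and \eqref{iso} give
\[
a_n\ell^n\le|E|\le C_\delta\ell^n,\qquad P\le C_\delta\ell^{n-1}.
\]
By \eqref{added}, $v_0(E)\ge a_n\ell^n/2$. By \eqref{slit}, the points of $E$ whose fibre within their own layer is not contained in $E$ have flat volume at most $\ell^2P\le a_n\ell^n/4$.

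Let $\mu:\T^n\to\mathbb N\cup\{0\}$ count the points of $E$ in each fibre of the projection $\pi:M\to\T^n$, and let $m=\min_km_k$. We have shown that $\mu\circ\pi\ge m$ on a part of $E$ of flat volume at least $a_n\ell^n/4$. Hence
\[
\int_{\T^n}\mu^{n'}=\int_E(\mu\circ\pi)^{\frac1{n-1}}dv_0\ge\tfrac14a_n\ell^n\,m^{\frac1{n-1}} .
\]
As in Lemma \ref{l:smooth}, the total variation of $\mu$ is at most $P$. The Sobolev inequality on $\T^n$ gives $\|\mu\|_{n'}\le C(P+|E|/\ell)\le C_\delta\ell^{n-1}$. Thus $m\le C_\delta$, which contradicts $m\ge c\ell^{1-n}$ for small $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{t:opt}}

Take $w$ and $\cC'<\cC$ from Lemma \ref{l:half}, and let $M$ be given by Proposition \ref{p:geom}. For small $\eta$, the two volume estimates at $x_0$ follow from Proposition \ref{p:geom}(i) and Lemma \ref{l:half}(a),(c). The upper and lower limits do not depend on the centre. It remains to prove \eqref{Fform} for $0\le u\in\Lip(M)$ when $\tau$ and $\eta$ are small. Below, $C$ may depend on $w$, but not on $\tau$, $\eta$ or $u$.

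\textsc{Step 1} (\emph{Rearrangement}). Let $u^*$ be the non-increasing rearrangement of $u$ on $[0,\infty)$. Put
\[
t=u^*(\tau),\qquad\cE_1=\int_{\{u>t\}}|\nabla u|^p,\qquad\cE_2=\int_{\{u\le t\}}|\nabla u|^p .
\]
Let $J(v)$ be the lower bound in Proposition \ref{p:geom}(iv) for the perimeter of sets of volume $v$. For $0<a<b$, the coarea formula and H\"older's inequality give
\[
\big(u^*(a)-u^*(b)\big)\inf_{[a,b]}J\le(b-a)^{1/p'}\Big(\int_{\{u^*(b)<u<u^*(a)\}}|\nabla u|^p\Big)^{1/p}.
\]
The set of integration has volume at most $b-a$. So $u^*$ is locally Lipschitz on $(0,\infty)$, and we obtain the P\'olya--Szeg\H o inequalities
\[
\int_0^\tau I^p|(u^*)'|^p\le\cE_1,\qquad c_w^p\int_\tau^\infty(1+v)^{p/n'}|(u^*)'|^p\le\cE_2 .
\]
By \eqref{hardy},
\begin{equation}\label{top}
t+\|\min\{u,t\}\|_\ps\le C\cE_2^{1/p}.
\end{equation}

\textsc{Step 2} (\emph{The top of $u$: comparison with $\R^n$}). Let $f=u^*$ on $[0,\tau]$ and $f(v)=\min\{u^*(v),t(2-v/\tau)_+\}$ for $v\ge\tau$. Then
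\[
\cE(f)\le\cE_1+I(2\tau)^p\big(c_w^{-p}\cE_2+\tau^{1-p}t^p\big)\le\cE_1+C\tau^{1-p/n}\cE_2 .
\]
By (F2), $F(u^*)\le F(f)+Ct^\ps$ on $[\tau,2\tau]$. Hence \eqref{eucl} and \eqref{top} give
\begin{equation}\label{in}
\int_0^{2\tau}F(u^*)\le\cK^\ps\big(\cE_1+C\tau^{1-p/n}\cE_2\big)^{\ps/p}+C\tau\,\cE_2^{\ps/p}.
\end{equation}

\textsc{Step 3} (\emph{The rest of $u$: comparison with the half-line}). Fix $\cC''\in(\cC',\cC)$. We claim that, for $\eta$ small independently of $\tau$ and $u$,
\begin{equation}\label{out}
\int_{2\tau}^\infty F(u^*)\le(\cC'')^\ps\cE_2^{\ps/p}.
\end{equation}
We may assume that the left side is positive. Then $F(u^*(2\tau))>0$ by (F1), so the left side is at most $\int_MF(z)$, where $z=\min\{u,u^*(2\tau)\}$. In particular $\int F(z)>0$, and therefore $\int|F(z)|\le2\int F(z)_+\le2\int z^\ps$.

Let $U$ be associated with $z$ by Proposition \ref{p:geom}(iii). Note that $\|\nabla z\|_p^p\le\cE_2$ and $|z-U|\le t$. Integrate the inequality of Lemma \ref{l:stab}, with a parameter $\eps_1$, against $\Pi$. By Proposition \ref{p:geom}(ii),
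\[
\int_MF(z)\le\int_0^\infty F\big((U-d_{\eps_1})_+\big)w\,d\rho+2(\eta+\eps_1)\int_Mz^\ps+C_{\eps_1}t^{\ps-p}\int|z-U|^p\,d\Pi .
\]
By Lemma \ref{l:half}(b), Proposition \ref{p:geom}(iii) and \eqref{top}, the right side is at most
\[
\Big(\big((1+\eta)\cC'\big)^\ps+C(\eta+\eps_1)+CC_{\eps_1}\eta^p\Big)\cE_2^{\ps/p}.
\]
Choosing first $\eps_1$ and then $\eta$ small proves \eqref{out}.

\textsc{Step 4} (\emph{Conclusion}). Add \eqref{in} and \eqref{out}, and use the superadditivity of $s\mapsto s^{\ps/p}$. Since $p/\ps=1-p/n$,
\[
\int_MF(u)\le\Big(\cK^p\cE_1+\big((\cC'')^p+C\tau^{1-p/n}\big)\cE_2\Big)^{\ps/p}.
\]
As $\cK\le\cC$ and $\cC''<\cC$, for small $\tau$ the right side is at most $\big(\cC^p(\cE_1+\cE_2)\big)^{\ps/p}$. This is \eqref{Fform}, so $M$ satisfies $\GN_\cC$. \qed

\end{document}
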